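\documentclass[11pt]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\renewenvironment{proof}
{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{A Short Proof of the Linear Lower Bound\\ on the Planar Edge-Length Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Borrazzo and Frati proved that some $n$-vertex planar graphs force a ratio of $\Omega(n)$ between the longest and the shortest edge of every planar straight-line drawing.

We give a short proof of this theorem. Its geometric core is the pigeonhole principle, applied to the three vertices of a triangle and the four sides of its bounding box. The proof works for every $n\geq 4$ and gives the lower bound $n/17$ for the cube of the $n$-vertex path.
\end{abstract}

\section{Introduction}\label{se:introduction}

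A drawing of a graph is easier to read when its edges have similar lengths. How far a straight-line drawing $\Gamma$ is from this ideal is measured by its \emph{edge-length ratio} $\rho(\Gamma)$, the maximum length of an edge divided by the minimum one. For a planar graph $G$, the infimum of $\rho(\Gamma)$ over the planar straight-line drawings $\Gamma$ of $G$ is the \emph{planar edge-length ratio} $\rho(G)$.

On the algorithmic side, recognizing the graphs that have a planar straight-line drawing with unit edges is NP-hard~\cite{ew}, even among triconnected graphs~\cite{cdr}. On the combinatorial side, the worst-case ratio is $2$ for outerplanar graphs~\cite{lll} and $\Theta(\log n)$ for $n$-vertex $2$-trees, where the lower bound is due to Bla\v{z}ej et al.~\cite{bfl} and the upper bound appears in a recent preprint by Sabaei et al.~\cite{set}. For all $n$-vertex planar graphs, drawings on a grid of linear side length~\cite{fpp,schnyder} give $\rho(G)\in O(n)$. Borrazzo and Frati~\cite[Theorem~1]{bf} proved a matching $\Omega(n)$ lower bound.

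Their proof follows a sequence of nested triangles and shows that each perimeter exceeds the previous one by at least $0.3$ times the shortest edge length. Nearly flat triangles make this estimate delicate. It takes two geometric lemmata, a case analysis on two angles and a length threshold, several arguments with similar triangles, and the minimization of a function of two variables. We know of no simpler proof in the literature. The same estimate is quoted by Di Giacomo et al.~\cite{dg} to obtain an $\Omega(\sqrt n)$ lower bound on the ratio between adjacent edges.\footnote{We refer to their preprint. We have not had access to the full text of the related journal article~\cite{dg-journal}, on $2$-outerplanar graphs.} This note makes two contributions.

First, we prove the theorem of Borrazzo and Frati without any case analysis, by measuring bounding boxes instead of triangles. However flat a triangle is, one of its vertices is a corner of its bounding box. If this vertex is internal to a triangulation, then one of its edges sticks out of the box by a constant fraction of its length. This replaces all the geometry in~\cite{bf}. It also gives the bound $n/17$ for every $n\geq 4$, whereas the estimates in~\cite{bf} give $(n+2)/60$ for $n\equiv 4 \pmod 6$.

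Second, we observe that the argument does not depend on the particular graph: it applies to every maximal planar graph that contains linearly many nested triangles.

The graphs we use, and the plan of showing that some measure of size grows by a constant at each layer, are those of~\cite{bf}. Bounding boxes of nested triangles are the classical tool for area lower bounds of grid drawings~\cite{dlt,fpp}, where their growth comes from the integrality of the coordinates. Lemma~\ref{le:half-plane} below and the remark about the corner are folklore. Our contribution is to combine them, in Lemma~\ref{le:box}, so that the growth comes from edge lengths alone.

Section~\ref{se:preliminaries} fixes the terminology, Section~\ref{se:lower} proves the lower bound, Section~\ref{se:nested} extends it to other graphs, and Section~\ref{se:conclusions} closes with two questions.

\section{Definitions and Preliminaries}\label{se:preliminaries}

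We identify the vertices of a drawn graph with the points that represent them. Every drawing $\Gamma$ is scaled so that its shortest edge has length $1$; its longest edge then has length $\rho(\Gamma)$.

A planar graph with $n\geq 3$ vertices is \emph{maximal} if it has $3n-6$ edges. By Euler's formula, in any planar drawing of such a graph every face, including the outer one, is bounded by a $3$-cycle~\cite[Section~4.2]{diestel}. The vertices that are not on the outer face are \emph{internal}.

For a nonempty set $S$ of vertices, $N[S]$ consists of the vertices in $S$ and their neighbors. The \emph{bounding box} of $S$ is the smallest axis-parallel rectangle containing $S$, and $\sigma(S)$ is its width plus its height. A planar straight-line drawing $\Gamma$ of a maximal planar graph lies in its outer triangle, whose diameter is the length of an edge. Hence, for every $S$,
\begin{equation}\label{eq:outer}
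\sigma(S)\leq 2\rho(\Gamma).
\end{equation}

\begin{lemma}\label{le:half-plane}
Let $v$ be an internal vertex in a planar straight-line drawing of a maximal planar graph. Every open half-plane with $v$ on its boundary contains a neighbor of $v$.
\end{lemma}

\begin{proof}
Otherwise, two consecutive edges around $v$ would span an angle of at least $180^\circ$. But every such angle is an interior angle of a triangle.
\end{proof}

\section{A Lower Bound for Cubes of Paths}\label{se:lower}

This section proves the result of Borrazzo and Frati in the following form.

\begin{theorem}\label{th:main}
For every $n\geq 4$, there is an $n$-vertex planar graph $G_n$ with $\rho(G_n)> n/17$.
\end{theorem}

Let $G_n$ be the cube of a path: its vertices are $v_1,\dots,v_n$, and two distinct vertices $v_i$ and $v_j$ are adjacent if $|i-j|\leq 3$. (For $n=3k$, this is the graph called $G_k$ in~\cite{bf}.) To draw $G_n$ without crossings, start from a triangle $v_1v_2v_3$ and, for $i=4,\dots,n$, insert $v_i$ in the bounded face $v_{i-3}v_{i-2}v_{i-1}$ and join it to these three vertices. Thus $G_n$ is planar and has $3n-6$ edges, so it is maximal.

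We show that the bounding box of $\{v_1,\dots,v_i\}$ grows by a constant whenever $i$ increases by three. The only geometry we need is in the next lemma; see Fig.~\ref{fig:box}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0,0) -- (-4.5,-0.9) -- (-1.7,-1.8) -- cycle;
\draw (0,0) -- (-4.5,-0.9) -- (-1.7,-1.8) -- cycle;
\draw[gray,thick] (-4.5,-1.8) rectangle (0,0);
\draw[gray,thick,dotted] (0,0) -- (1.5,0) -- (1.5,-1.8) -- (0,-1.8);
\draw[dashed] (-0.6,0.6) -- (2.1,-2.1) node[right] {$x+y=0$};
\draw[very thick] (0,0) -- (1.5,-0.6);
\fill (0,0) circle (2pt) node[above right] {$v$};
\fill (1.5,-0.6) circle (2pt) node[right] {$w$};
\fill (-4.5,-0.9) circle (2pt);
\fill (-1.7,-1.8) circle (2pt);
\node at (-2,-0.95) {$S$};
\node at (-4.2,-0.28) {$B$};
\end{tikzpicture}
\caption{The corner $v$ of the box $B$ has a neighbor $w$ beyond the dashed line.}
\label{fig:box}
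\end{figure}

\begin{lemma}\label{le:box}
In a planar straight-line drawing of a maximal planar graph, let $S$ be a set of internal vertices, not all collinear. If at most three vertices of $S$ have a neighbor not in $S$, then $\sigma(N[S])\geq \sigma(S)+1/\sqrt2$.
\end{lemma}

\begin{proof}
Each of the four sides of the bounding box $B$ of $S$ contains a vertex of $S$. By Lemma~\ref{le:half-plane}, such a vertex has a neighbor outside $B$, hence not in $S$. There are at most three such vertices, so one of them, say $v$, lies on two sides. Since $B$ has positive width and height, $v$ is a corner of $B$. After a translation and reflections, we may assume that $v=(0,0)$ is the top-right corner.

By Lemma~\ref{le:half-plane} again, $v$ has a neighbor $w=(x,y)$ with $x+y>0$. By symmetry, assume that $x\geq y$. Then $x\geq |y|$, and $x^2+y^2\geq 1$ because $vw$ is an edge, so $x\geq 1/\sqrt2$. Adding $w$ to $S$ thus increases the width of the box by at least $1/\sqrt 2$, and does not decrease its height.
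\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main}:}
Let $\Gamma$ be any planar straight-line drawing of $G_n$. The three vertices of the outer face are pairwise adjacent, so their indices differ by at most $3$. Hence at least $n-4$ vertices come before all three or after all three in the order $v_1,\dots,v_n$. Reversing this order is an automorphism of $G_n$, so we may assume that the number $m$ of vertices that come before them is at least $n/2-2$. The vertices $v_1,\dots,v_m$ are internal, and $m+3\leq n$.

Let $S_i=\{v_1,\dots,v_i\}$. For $3\leq i\leq m$, the set $S_i$ contains the triangle $v_1v_2v_3$, only $v_{i-2}$, $v_{i-1}$, and $v_i$ have neighbors not in $S_i$, and $N[S_i]=S_{i+3}$. Lemma~\ref{le:box} therefore gives
\[
\sigma(S_{i+3})\geq\sigma(S_i)+1/\sqrt2 .
\]
Further, $\sigma(S_3)\geq 1$, since $v_1v_2$ is an edge. Apply the displayed inequality for $i=3,6,\dots,3t$, where $t=\lfloor m/3\rfloor\geq (m-2)/3\geq n/6-4/3$. Together with~\eqref{eq:outer}, this yields
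\[
2\rho(\Gamma)\;\geq\;\sigma(S_{3t+3})\;\geq\;1+\frac{t}{\sqrt2}\;\geq\;\frac{n}{6\sqrt2}+1-\frac{4}{3\sqrt2}\;>\;\frac{n}{6\sqrt2}.
\]
Hence $\rho(G_n)\geq n/(12\sqrt2)>n/17$.\hspace*{\fill}$\Box$

\section{Lower Bounds for Other Maximal Planar Graphs}\label{se:nested}

The proof of Theorem~\ref{th:main} is complete. Here we record that Lemma~\ref{le:box} applies to any sequence of nested triangles, regardless of how the space between them is triangulated.

\begin{theorem}\label{th:nested}
Let $\Gamma$ be a planar straight-line drawing of a maximal planar graph. If $\Gamma$ contains vertex-disjoint $3$-cycles $C_1,\dots,C_k$, each inside the next, then $\rho(\Gamma)> k/(2\sqrt2)$.
\end{theorem}

\begin{proof}
Let $S_i$ be the set of vertices on or inside $C_i$. For $i<k$, these vertices lie strictly inside $C_{i+1}$, so they are internal. By planarity, $N[S_i]\subseteq S_{i+1}$, and only the three vertices of $C_i$ can have a neighbor not in $S_i$. Lemma~\ref{le:box} and~\eqref{eq:outer} give $2\rho(\Gamma)\geq\sigma(S_k)\geq 1+(k-1)/\sqrt2>k/\sqrt2$.
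\end{proof}

The \emph{nested-triangle graph} $T_k$ is the Cartesian product of a $3$-cycle and a $k$-vertex path. Borrazzo and Frati~\cite[Figure~1]{bf} point out that it has planar drawings with edge-length ratio arbitrarily close to $1$, so maximality cannot be dropped from Theorem~\ref{th:nested}. In contrast, every way of triangulating $T_k$ forces a ratio linear in $k$.

\begin{corollary}
If a maximal planar graph $G$ contains $T_k$, with $k\geq 2$, then $\rho(G)\geq k/(4\sqrt2)$.
\end{corollary}

\begin{proof}
Let $C_1,\dots,C_k$ be the triangles of $T_k$, in their order along the path. Since $T_k$ is triconnected, by Whitney's theorem its embedding on the sphere is unique up to reflection~\cite[Section~4.3]{diestel}. Thus, in any planar drawing of $G$, the outer face of the drawing of $T_k$ is bounded by $C_1$, is bounded by $C_k$, or lies between some $C_j$ and $C_{j+1}$. In the first two cases all $k$ triangles are nested. In the last case both $C_1,\dots,C_j$ and $C_k,\dots,C_{j+1}$ are nested sequences, and one of them has at least $k/2$ triangles. Now apply Theorem~\ref{th:nested}.
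\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

The linear lower bound on the planar edge-length ratio follows from two facts: an internal vertex of a triangulation has a neighbor on each side of every line through it, and a rectangle has more sides than a triangle has vertices. Our argument leaves the following questions unanswered.

\begin{itemize}
\item First, what is the best constant? The largest value of $\rho(G)/n$ over the $n$-vertex planar graphs $G$ is more than $1/17$, by Theorem~\ref{th:main}, and less than $\sqrt2$, by Schnyder's drawings on the $(n-2)\times(n-2)$ grid~\cite{schnyder}. We have not tried to optimize either value.

\item Second, do cubic planar graphs have sub-linear planar edge-length ratio, as asked in~\cite{bf}? The graphs $G_n$ have maximum degree at most $6$, but Lemma~\ref{le:half-plane} relies on the convexity of the faces, which a drawing of a cubic graph need not have.
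\end{itemize}

\end{document}
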